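\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\S}{\mathcal{S}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Dynamic Set Cover: Approximation Ratio Exactly $f$\\ in Near-Optimal Deterministic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic set cover, elements are inserted and deleted, at most $n$ of them are present at any time, and each lies in at most $f$ sets. The static primal-dual algorithm has approximation ratio $f$. Its published deterministic dynamic versions have ratio $(1+\epsilon)f$ and update time polynomial in $1/\epsilon$. Ratio exactly $f$ was achieved by Assadi and Solomon [ESA'21], but only for unit costs, using randomization against an oblivious adversary.

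We give a \emph{deterministic} algorithm with ratio \emph{exactly $f$} and $O(f\polylog n)$ amortized update time, for all $f$ and \emph{arbitrary} positive costs. It maintains the approximate cost of the optimum, and on request it lists a cover of at most this cost in time near-linear in the size of that cover. The update time is within a polylogarithmic factor of the time needed to read an update. The main idea is to pay for the sets that are not quite tight by leaving a color class out of the cover, where a set receives a finer color as it becomes tighter.
\end{abstract}

\section{Introduction}

An instance of \emph{minimum set cover} consists of a universe $\U$ and a family $\S$ of subsets of $\U$, with a cost $c_s>0$ for each $s\in\S$. A \emph{cover} is a subfamily $T\subseteq\S$ whose union is $\U$. We write $c(T)$ for its total cost and $\opt$ for the least cost of a cover. The dynamic problem has the following operations.

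\smallskip\noindent\emph{Preprocessing:} The algorithm receives the costs, an upper bound $n$ on $|\U|$, and an upper bound $f$ on the number of sets that contain any one element. The universe is initially empty.

\smallskip\noindent\emph{Updates:} An element is inserted, together with the list of sets that contain it, or an element is deleted.

\smallskip
The \emph{amortized update time} is $\tau$ if every sequence of $t$ updates after preprocessing takes $O(t\tau)$ time. Arithmetic on costs takes unit time. We prove the following.

\begin{theorem}\label{th:main}
There is a deterministic algorithm for dynamic set cover with arbitrary positive costs that maintains a number $V$ with
\[
\opt\le V\le f\cdot\opt
\]
in $O(f\polylog n)$ amortized update time. On request, it returns a cover $T$ with $c(T)\le V$ in $O((|T|+1)\polylog n)$ worst-case time.
\end{theorem}

\noindent\textbf{Remark:} The value is always available, whereas the cover is produced on request. This is the output model of the worst-case algorithm of Bhattacharya, Henzinger, Nanongkai and Wu~\cite{BHNW21}, up to the polylogarithmic factor in the reporting time. The other algorithms in Table~\ref{tab:1} keep a cover explicitly. Ours does not.

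\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Reference}&\textbf{Ratio}&\textbf{Update time}&\textbf{Deterministic?}&\textbf{Weighted?}\\\hline
\cite{BHN19}&$(1+\epsilon)f$&$O(f\log(Cn)/\epsilon^2)$&yes&yes\\\hline
\cite{BHNW21}&$(1+\epsilon)f$&$O(f^2/\epsilon^3+f\log C/\epsilon^2)$&yes&yes\\\hline
\cite{BHNW21}&$(1+\epsilon)f$&$O(f\log^2(Cn)/\epsilon^3)$, worst case&yes&yes\\\hline
\cite{BSZ25}&$(1+\epsilon)f$&$O(f\log f/\epsilon+f/\epsilon^3+f\log C/\epsilon^2)$&yes&yes\\\hline
\cite{SUZ24}&$(1+\epsilon)f$&$O(f\log n/\epsilon^2)$, worst case&yes&yes\\\hline
\cite{AS21}&$f$&$O(f^2)$&no&no\\\hline
This paper&$f$&$O(f\polylog n)$&yes&yes\\\hline
\end{tabular}
\caption{Dynamic set cover with ratio close to $f$. Bounds are amortized unless marked otherwise, and $C$ is the ratio of the largest cost to the smallest.}
\label{tab:1}
\end{table}

\smallskip\noindent\textbf{Perspective:}
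For fixed $f$, no polynomial-time algorithm has ratio $f-\epsilon$ under the unique games conjecture~\cite{KR08}. Reading an insertion takes $\Theta(f)$ time. So the natural target is ratio $f$ with update time close to $f$.

Ratio $(1+\epsilon)f$ was first reached by Abboud et al.~\cite{AAGPS19}, and deterministically by Bhattacharya, Henzinger and Nanongkai~\cite{BHN19}. The two bounds of~\cite{BHNW21} were later improved by Bukov, Solomon and Zhang~\cite{BSZ25} and by Solomon, Uzrad and Zhang~\cite{SUZ24}. The recent papers~\cite{BCP26,SU26,BCFP26} study worst-case recourse and allow larger ratios.

All the $(1+\epsilon)f$ algorithms postpone repairs until an $\epsilon$-fraction of the solution is damaged. One can remove their loss by taking $\epsilon$ polynomially small, but then the update time is polynomial. Assadi and Solomon~\cite{AS21} avoid the loss by maintaining a maximal hypergraph matching. This needs unit costs and an oblivious adversary. Deterministic algorithms for maximal matching still take polynomial time per update, even in graphs~\cite{CKS26}. This leads to the following question.

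\smallskip\noindent\textbf{(Question) Can ratio exactly $f$ be maintained deterministically, for weighted instances, in $O(f\polylog n)$ update time?}

\smallskip
Theorem~\ref{th:main} answers it affirmatively in the output model above. The strongest conceivable statement is an explicit $f$-approximate cover in $O(f)$ worst-case time, and we do not prove it. Our bound is amortized, its polylogarithmic factor has a large exponent, and for fixed $\epsilon$ the earlier algorithms are faster.

\subsection{Techniques}

We maintain a fractional packing. The usual analysis buys the nearly tight sets, and it loses the unused capacity of each of them. We recover this loss by leaving some of these sets out. If a set of cost $c$ has unused capacity $r$, it suffices to leave it out with probability $r/c$. Hochbaum's vertex cover algorithm~\cite{Hoc83} uses the same principle when it discards the heaviest color class.

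\smallskip\noindent\textbf{Addresses.}
Each set has an \emph{address}, a string over $k$ digits whose length $d$ satisfies $k^{-d}\approx r/c$. We leave out the sets whose addresses are prefixes of one string, which is chosen when a cover is requested. An element whose sets have two incomparable addresses is then covered for every choice, and it needs no further attention. We raise the weights of the other elements.

We choose the digits by a weighted, variable-length version of the dynamic coloring scheme of Bhattacharya, Chakrabarty, Henzinger and Nanongkai~\cite{BCHN18}. As a result, changing the $i$th digit of a set affects only about a $k^{-i}$ fraction of its elements. This matches the change in unused capacity that makes the digit appear or disappear.

\smallskip\noindent\textbf{Layers and guards.}
This accounting works only if all weights are within a $\poly(f,\log n)$ factor of each other. We therefore use layers with geometrically growing units, in the spirit of the hierarchies of~\cite{BHN19,BHNW21}, and combine them by the local ratio method~\cite{BE85}. An element that reaches the weight limit of one layer is passed to the next. A set with too many such elements becomes a \emph{guard}: it keeps them and uses them to make itself tight.

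A layer may amplify the changes it receives by a $\poly(f,\log n)$ factor. We show that this factor does not depend on the ratio between consecutive units. With a larger ratio the changes shrink from each layer to the next, so the running times of the layers add instead of multiplying.

\section{Preliminaries}\label{sec:prelim}

Let $\S_e$ be the family of sets that contain $e$. For weights $u_e$ on elements, put $u(s)=\sum_{e\in s}u_e$. A quantity defined on sets is extended to families by summation. A \emph{packing} is a vector $w\ge0$ with $w(s)\le c_s$ for all $s$. By weak duality, $\sum_e w_e\le\opt$.

The case $f=1$ is trivial, so let $f\ge2$. Until Section~\ref{sec:costs}, all costs lie in $[1/C,1]$. We use the parameters
\begin{equation}\label{eq:par}
\begin{gathered}
D=\lceil\log_2(fCn)\rceil+20,\qquad k=2D+1,\qquad Q=144fk,\\
g=1000f^2k^4,\qquad X=10Qg,\qquad W=500fk^4X.
\end{gathered}
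\end{equation}
All of them are $\poly(f,\log(Cn))$. Sections~\ref{sec:algo}--\ref{sec:time} prove the following theorem.

\begin{theorem}\label{th:core}
A packing $w$ and the number $V=f\sum_e w_e$ can be maintained deterministically in $\poly(f,\log(Cn))$ amortized update time. On request, a cover $T$ with
\[
c(T)\le\Bigl(1-\frac1{4fnW}\Bigr)V
\]
can be returned in $(|T|+1)\poly(f,\log(Cn))$ time.
\end{theorem}

We assume that $|\S_e|\ge2$ for every $e$. An element that lies in a single set $s$ is also placed in a twin of $s$ with the same cost. Replacing twins by their originals in a cover does not increase its cost, and at most halves its size.

\paragraph{Layers.}
Layer $j\ge1$ has the \emph{unit} $q_j=g^{j-1}/(2QCn)$. Let $L$ be the least integer with $q_{L+1}\ge1$. Since $2QCn\le k^D\le g^D$, we have $L\le D$.

Layer $j\le L$ holds a set $E_j$ of elements, where $E_1=\U$. It gives each of them an integer weight $x^{(j)}_e$, and it \emph{passes} a subset $E_{j+1}\subseteq E_j$ to the next layer. Weights outside $E_j$ are zero. Our packing is $w_e=\sum_jq_jx_e^{(j)}$. The cost of $s$ in layer $j$ is what the lower layers leave of $c_s$, measured in the unit $q_j$:
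\[
\gamma_s^{(j)}=\frac1{q_j}\Bigl(c_s-\sum_{i<j}q_i\,x^{(i)}(s)\Bigr).
\]
An update is handled by the layers in increasing order. When the layers below $j$ have finished, layer $j$ receives the net changes to $E_j$ and to its costs.

\paragraph{Capacities.}
Layer $j$ sees the cost $\gamma=\gamma_s^{(j)}$ only through an integer \emph{capacity} $\kappa=\kappa_s^{(j)}$ with
\begin{equation}\label{eq:cap}
\kappa\le\gamma<\kappa+3.
\end{equation}
Initially, and whenever \eqref{eq:cap} fails, we reset $\kappa\leftarrow\max\{0,\lfloor\gamma\rfloor-1\}$. Between consecutive resets $\gamma$ moves by at least $1$, and $\kappa$ changes by at most one more than $\gamma$ does. Hence the total variation of $\kappa$, meaning the sum of the absolute values of its changes, is at most twice that of $\gamma$.

\begin{invariant}[Sparsity]\label{inv:sparse}
For each $j\le L+1$, once the layers below $j$ have finished, every set $s$ satisfies $\gamma_s^{(j)}\ge0$ and $Q\,|E_j\cap s|\le\kappa_s^{(j)}$.
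\end{invariant}

The invariant holds for $j=1$ because $\kappa_s^{(1)}>2Qn-3\ge Qn$. Lemma~\ref{lm:stable} carries it from each layer to the next. For $j=L+1$ it says that $w$ is a packing. It also gives $E_{L+1}=\emptyset$, since $\kappa_s^{(L+1)}\le1<Q$.

\section{Our Algorithm}\label{sec:algo}

We fix one layer, drop the index $j$, and consider only the elements $E$ of this layer.

\subsection{The state of a layer}

\paragraph{Weights.}
Each element has an integer \emph{main weight} $y_e\in[Q,W]$ and an integer \emph{extra weight} $z_e\in[0,X]$. We put $x_e=y_e+z_e$. An element arrives with $y_e=Q$ and $z_e=0$. It becomes \emph{ripe} when $y_e$ reaches $W$, and it stays ripe until $y_e$ drops below $W/2$ or it departs. The \emph{residual} of a set is $r_s=\kappa_s-y(s)$.

\paragraph{Addresses.}
Each set $s$ has an \emph{address} in $\{1,\dots,k\}^{d_s}$, which is initially empty. Two addresses are \emph{comparable} if one is a prefix of the other. An element $e$ is \emph{nested} if the addresses in $\S_e$ are pairwise comparable, and \emph{split} otherwise. If a nested element has a unique set with the longest address, that set is its \emph{owner}. Every set of a nested element other than its owner is a \emph{tail} of the element. In particular, every nested element has a tail, and every owner has a nonempty address.

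Let $h(s,t)$ be the length of the longest common prefix of the addresses of $s$ and $t$. For $i\ge0$, define
\[
M_i(s)=\sum_{e\in s}y_e\cdot\bigl|\{t\in\S_e\setminus\{s\}:h(s,t)\ge i\}\bigr|,
\qquad
B_i(s)=f\kappa_s\Bigl(1+\frac1D\Bigr)^ik^{-i}.
\]
If $r_s\ge0$, then $M_0(s)\le B_0(s)$. For $i\le D$ we have $B_i(s)\le3f\kappa_sk^{-i}$.

Given the first $i-1$ digits of $s$, a \emph{best digit} for position $i$ is one that minimizes $M_i(s)$. Each pair $(e,t)$ counted in $M_{i-1}(s)$ is counted in $M_i(s)$ for at most one choice of the digit. So a best digit gives $M_i(s)\le M_{i-1}(s)/k$.

\paragraph{Guards.}
Some sets are marked as \emph{guards}, and initially none is. Let $a_s$ be the number of ripe elements owned by $s$. The \emph{effective residual} $\rho_s$ is $0$ if $s$ is a guard, and $r_s$ otherwise. We call $s$ a \emph{blocker} if $\rho_s=0$.

\subsection{Handling an update}

The layer first carries out all its departures, arrivals and capacity changes. Then it repeatedly executes the first of the following rules that applies anywhere in the layer.

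\begin{enumerate}
\item \textsf{Shed.} If $r_s<0$, decrease $y_e$ by one for some $e\in s$ with $y_e>Q$. Such an element exists by Invariant~\ref{inv:sparse}.
\item \textsf{Rebalance.} If $M_i(s)>B_i(s)$ for some $1\le i\le d_s$, take the least such $i$ for this set. Replace its digits at positions $i,\dots,d_s$, from left to right, by best digits.
\item \textsf{Shorten.} If $d_s\ge1$ and $\rho_s+3>\kappa_sk^{-d_s}/4$, delete the last digit of $s$.
\item \textsf{Extend.} If $\rho_s+3\le\kappa_sk^{-(d_s+1)}/8$, append a best digit to $s$.
\item \textsf{Switch.} If $s$ is not a guard and $Xa_s>2r_s$, make it a guard. If $s$ is a guard and $Xa_s\le r_s$, unmark it.
\item \textsf{Raise.} If $e$ is nested, is not ripe, and is not owned by a blocker, increase $y_e$ by one.
\end{enumerate}

Since $\kappa_s\le2QCn\le k^D$, addresses have length at most $D$. Section~\ref{sec:time} shows that the process terminates.

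\paragraph{Moves.}
An execution of Rule 2, 3 or 4 is a \emph{move} of $s$. Its \emph{position} $i$ is the first position that it rewrites, deletes or appends. Its \emph{size} is $\lambda=\kappa_sk^{-(i-1)}$. The move \emph{touches} the elements $e\in s$ that have another set $t$ with $h(s,t)\ge i-1$.

An untouched element of $s$ either stays split, or stays nested with owner $s$. By the order of the rules, and the minimality of $i$ in Rule 2, just before any move we have
\begin{equation}\label{eq:touch}
M_{i-1}(s)\le B_{i-1}(s)\le3f\lambda.
\end{equation}
This bounds the total main weight of the touched elements.

\paragraph{Extra weights and passed elements.}
We reset $z_e$ to $0$ whenever $e$ stops being ripe, is touched, or has its owner unmarked. When no rule applies, every guard $s$ adjusts the extra weights of the ripe elements that it owns, by unit steps, until they sum to $r_s$. This is possible because $Xa_s>r_s\ge0$. All other extra weights are zero.

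The layer is now \emph{stable}. It passes exactly the ripe nested elements that are not owned by a guard. We write $\gamma'_s=\gamma_s-x(s)$, so the cost of $s$ in the next layer is $\gamma'_s/g$.

\subsection{Invariants}

Put $m_s=\kappa_sk^{-d_s}$.

\begin{lemma}\label{lm:tail}
Suppose that none of Rules 1--5 applies.
\begin{enumerate}
\item[(a)] Every set has $m_s<8k(\rho_s+3)$. If $d_s\ge1$, then $\rho_s+3\le m_s/4$.
\item[(b)] The elements that have $t$ as a tail have total main weight at most $3fm_t$.
\item[(c)] If $t$ is a tail of some element, then $\rho_t>3$, so $t$ is neither a guard nor a blocker. For every $t$, at most $r_t/(2X)$ ripe elements have $t$ as a tail.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) says that Rules 3 and 4 do not apply. If $t$ is a tail of $e$, the address of $t$ is a prefix of the address of another set of $\S_e$. So $e$ contributes to $M_{d_t}(t)\le B_{d_t}(t)\le3fm_t$, which proves (b).

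If $t$ is a tail, then $144fk=Q\le3fm_t<24fk(\rho_t+3)$. Thus $r_t=\rho_t>3$ and $3fm_t<48fkr_t$. A ripe element has main weight at least $W/2$, so $t$ is a tail of at most $96fkr_t/W\le r_t/(2X)$ ripe elements.
\end{proof}

By (c), \textsf{Raise} is applied only to elements all of whose sets have positive residual. It therefore never makes a residual negative.

\begin{lemma}\label{lm:stable}
A stable layer has the following properties.
\begin{enumerate}
\item[(a)] Every set has $0\le\gamma'_s<\rho_s+3$.
\item[(b)] Every nested element that is not passed is owned by a blocker.
\item[(c)] If $s$ contains a passed element, then $s$ is not a guard and $\gamma'_s\le2r_s$.
\item[(d)] Invariant~\ref{inv:sparse} holds for the next layer.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\gamma'_s=(\gamma_s-\kappa_s)+r_s-z(s)$. A guard is never a tail, so it has $z(s)=r_s$. Any other set receives extra weight only as a tail of ripe elements, so it has $z(s)\le r_s/2$ by Lemma~\ref{lm:tail}(c). Together with \eqref{eq:cap}, this gives (a). Part (b) follows from Rule 6 for elements that are not ripe, and from the definition of passing for ripe ones.

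Suppose that $s$ contains $p\ge1$ passed elements. It is a tail or the owner of each, so it is not a guard. It owns at most $2r_s/X$ of them by Rule 5, and it is a tail of at most $r_s/(2X)$. Hence $r_s\ge2pX/5\ge3$, and (c) follows from (a). Also $\gamma'_s\ge r_s/2\ge pX/5=2Qgp$. So the capacity of $s$ in the next layer exceeds $2Qp-3\ge Qp$, which proves (d).
\end{proof}

\section{Bounding the Approximation Ratio}\label{sec:approx}

We build the cover from the highest layer down. The next lemma is one step of this construction. For each nested element $e$, the algorithm stores one tail $\tau(e)$, chosen anew whenever $e$ is touched.

\begin{lemma}\label{lm:round}
Consider a stable layer, and let $T'$ be a family that covers its passed elements. We can compute a cover $T\supseteq T'$ of $E$ with
\begin{equation}\label{eq:round}
\gamma(T)\le\gamma'(T')+\sum_{s\in\S}x(s)
\end{equation}
in $O((|T|+1)k^2)$ time. If $T'=\emptyset$ and $E\ne\emptyset$, then the right side exceeds the left by at least $1$.
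\end{lemma}
\begin{proof}
Let $K=\{s:d_s\ge1\}$. Call a nested element \emph{exposed} if $\tau(e)\notin T'$.

\smallskip\noindent\emph{The sets that we must keep.}
If there are at least $|K|$ exposed elements, let $F$ consist of all blockers in $K\setminus T'$. Otherwise, let $F$ consist of the blockers outside $T'$ that own an exposed element. In both cases $F\subseteq K$, and we can assign distinct exposed elements to the members of $F$. Define
\[
H=K\setminus(T'\cup F),\qquad J=\S\setminus(T'\cup K).
\]
Each $s\in F$ has $\gamma'_s<3$ by Lemma~\ref{lm:stable}(a). It sends a charge of $3$ to $\tau(e)$, where $e$ is its assigned element. This tail is not a blocker and is not in $T'$, so it lies in $H\cup J$.

A set $t\in J$ receives at most $3x(t)/Q\le x(t)/2$ in total. By Lemma~\ref{lm:tail}(b), a set $t\in H$ receives at most $9fm_t/Q\le m_t/8$. Moreover, $\gamma'_t\le m_t/4$ for $t\in H$, by Lemmas~\ref{lm:tail}(a) and~\ref{lm:stable}(a). Therefore
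\begin{equation}\label{eq:loss}
\gamma'(F)+\gamma'(H)\le\tfrac38\,m(H)+\tfrac12\,x(J).
\end{equation}

\smallskip\noindent\emph{The sets that we leave out.}
For $\omega\in\{1,\dots,k\}^D$, let $I_\omega$ consist of the sets of $H$ whose addresses are prefixes of $\omega$. The average of $\gamma(I_\omega)$ over all $\omega$ is $\sum_{s\in H}\gamma_sk^{-d_s}\ge m(H)$. Choose $\omega$ to maximize $\gamma(I_\omega)$. Let $I$ consist of the $\lceil|I_\omega|/2\rceil$ members of $I_\omega$ with the largest $\gamma_s$. Then $\gamma(I)\ge m(H)/2$. We return
\[
T=(T'\cup K)\setminus I.
\]

\smallskip\noindent\emph{Coverage.}
A split element has two sets with incomparable addresses. Both lie in $K$, and at most one lies in $I$. A passed element is covered by $T'\subseteq T$. Any other element $e$ is owned by a blocker $s\in K$, by Lemma~\ref{lm:stable}(b). If $s\in T'\cup F$, then $s\in T$. Otherwise the definition of $F$ shows that $e$ is not exposed, so $\tau(e)\in T'$.

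\smallskip\noindent\emph{Cost.}
Using $\gamma_s=\gamma'_s+x(s)$ and \eqref{eq:loss}, we get
\begin{align*}
\gamma(T)&=\gamma'(T')+\gamma'(F)+\gamma'(H)+x(T'\cup K)-\gamma(I)\\
&\le\gamma'(T')+\sum_{s\in\S}x(s)-\tfrac18\,m(H)-\tfrac12\,x(J).
\end{align*}
This proves \eqref{eq:round}.

Now let $T'=\emptyset$ and $E\neq\emptyset$. If $H\ne\emptyset$, then $m(H)\ge12$ by Lemma~\ref{lm:tail}(a). If $H=\emptyset$, then some set of $J$ contains an element: either $F\neq\emptyset$ and we take a set that received a charge, or $K=\emptyset$ and $J=\S$. In this case $x(J)\ge Q$. Either way, the two subtracted terms sum to at least $1$.

\smallskip\noindent\emph{Time.}
The layer keeps a list of $K$, the lists $\tau^{-1}(t)$, and a list of the sets $t$ for which $\tau^{-1}(t)$ is nonempty. We scan the last list, skip the members of $T'$, and stop once $|K|$ exposed elements have been found. This determines $F$ in $O(|T'|+|K|+1)$ time. The best $\omega$ is given by a heaviest root-to-leaf path in the trie of the addresses of $H$, which takes $O((|K|+1)Dk)$ time to build and search. Finally, $|T'|\le|T|$ and $|K|\le2|T|+1$.
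\end{proof}

Suppose that $\U\ne\emptyset$, and let $\ell$ be the highest layer with $E_\ell\neq\emptyset$. Start with $T'=\emptyset$ and apply the lemma to layers $\ell,\ell-1,\dots,1$. Multiply the inequality for layer $j$ by $q_j$ and add. The costs telescope, so the final cover satisfies
\[
c(T)\le\sum_{s\in\S}w(s)-q_\ell\le V-q_\ell.
\]
Every element has $w_e\le2W\sum_{j\le\ell}q_j\le4Wq_\ell$, and hence $V\le4fnWq_\ell$. This gives the cost bound of Theorem~\ref{th:core}. The covers only grow as we go down, so the total reporting time is $O((|T|+1)k^2L)$.

\section{Potential Analysis and Amortized Update Time}\label{sec:time}

Fix a layer and any finite prefix of the execution. Let $\Gamma$ be the total variation of all capacities of the layer. Let $P$ be the total main weight ever added, counting $Q$ for an arrival and $1$ for a \textsf{Raise}. The \emph{activity} of the layer is
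\[
A=\Gamma+fP.
\]
The main weight ever removed is at most $P$. So the total variation of all the $r_s$ and $\kappa_s$ together is at most $2\Gamma+2fP=2A$.

We first bound the work of a layer by its activity. We then bound the changes that it causes in the higher layers.

\subsection{Moves and switches}

Let $Z$ be the total size of all moves. The \emph{size} of a \textsf{Switch} at $s$ is $\sigma=\max\{Xa_s,r_s\}$, and $Y$ is the total size of all switches. An \emph{event} occurs whenever an element becomes ripe, stops being ripe, or is touched while ripe. Let $N$ be the number of events.

\begin{lemma}\label{lm:inner}
We have $Z\le100k^4A$, \ $Y\le9A$, and $XN\le2A$.
\end{lemma}
\begin{proof}
\emph{Shorten and Extend.}
Let $Z'$ be the total size of these moves. Fix a set $s$ and a position $i$. The moves of these two kinds at position $i$ alternate, beginning with an \textsf{Extend}. Consider one of them, of size $\lambda$.

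If it is an \textsf{Extend}, then $\rho_s+3-\kappa_sk^{-i}/4$ is now at most $-\lambda/(8k)$. This quantity was positive at the preceding \textsf{Shorten}, or at the start. If it is a \textsf{Shorten}, then $\rho_s+3-\kappa_sk^{-i}/8$ now exceeds $\lambda/(8k)$, and it was nonpositive at the preceding \textsf{Extend}. In both cases $\rho_s$ and $\kappa_s$ have varied by at least $\lambda/(8k)$ in between.

A switch changes $\rho_s$ by $r_s\le\sigma$. Summing over the sets and the $D$ positions gives
\[
Z'\le8kD(2A+Y)\le8k^2(A+Y).
\]

\smallskip\noindent\emph{Rebalance.}
Consider the potential
\[
\Psi=\sum_{e\in E}y_e\sum_{\{s,t\}\subseteq\S_e}h(s,t)\ \ge\ 0,
\]
where the inner sum is over unordered pairs of distinct sets. It is initially zero, and its terms involving $s$ sum to $\sum_{i\ge1}M_i(s)$.

Adding a unit of main weight increases $\Psi$ by at most $f^2D$. An \textsf{Extend} increases it by at most $3f\lambda/k\le f\lambda$, by \eqref{eq:touch}. Removing weight and shortening an address do not increase it.

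Consider a \textsf{Rebalance} at position $i$. Before it, $\sum_{i'\ge i}M_{i'}(s)>B_i(s)$. After it, this sum is at most $B_{i-1}(s)/(k-1)$, since each best digit gains a factor $k$. The terms with $i'<i$ do not change. As $k-1=2D$, the potential drops by at least
\[
B_{i-1}(s)\Bigl(\frac{1+1/D}{k}-\frac1{k-1}\Bigr)=\frac{B_{i-1}(s)}{k(k-1)}\ge\frac{f\lambda}{k^2}.
\]
Thus $Z-Z'\le k^2(fDP+Z')\le k^3A+k^2Z'$, and so
\begin{equation}\label{eq:Z}
Z\le10k^4(A+Y).
\end{equation}

\smallskip\noindent\emph{Events.}
An element gains at least $W/2$ main weight before each time it becomes ripe. By \eqref{eq:touch}, a move touches at most $6f\lambda/W$ ripe elements. Hence $WN\le4P+6fZ\le61fk^4(A+Y)$. Since $W=500fk^4X$, we obtain
\begin{equation}\label{eq:N}
XN\le(A+Y)/8.
\end{equation}

\smallskip\noindent\emph{Switches.}
When $s$ becomes a guard, $Xa_s-r_s>\sigma/2$. This quantity was nonpositive at the preceding switch of $s$, or at the start. When $s$ is unmarked, $2r_s-Xa_s\ge\sigma$, and this quantity was negative at the preceding switch. In both cases $r_s$ and $Xa_s$ have varied by at least $\sigma/2$ in between.

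The counters $a_s$ change only at events, and an event changes at most two of them by one each. So $Y\le2(2A+2XN)\le4A+(A+Y)/2$, which gives $Y\le9A$. The other two bounds now follow from \eqref{eq:Z} and \eqref{eq:N}.
\end{proof}

\subsection{The effect on higher layers}

A layer \emph{withdraws} an element in an update if the element was passed before the update, and afterwards is still in the layer but is no longer passed. The element then leaves all higher layers, and its weights there are lost.

\begin{lemma}\label{lm:outer}
Over any sequence of completed updates, a layer of activity $A$ satisfies the following.
\begin{enumerate}
\item[(a)] It makes at most $13A$ unit adjustments of extra weights. The total variation of its weights $x_e$ is at most $27A$.
\item[(b)] Elements start or stop being passed at most $11A/X$ times.
\item[(c)] Measured in the unit of this layer, the total weight lost in higher layers through its withdrawals is at most $250k^4A$.
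\end{enumerate}
\end{lemma}
\begin{proof}
(a) Sum, over all guards $s$, the absolute difference between $r_s$ and the extra weight on the elements that $s$ owns. Each unit adjustment lowers this sum by one. It rises by at most $\sigma$ at a switch, by at most $X$ at an event, and by at most $2A$ in total through changes of residuals. So there are at most $Y+XN+2A\le13A$ adjustments. Extra weight is added only by adjustments, so its total variation is at most $26A$. The variation of the main weights is at most $2P\le A$.

(b) An element starts or stops being passed only through an event or a switch of its owner. A switch affects $a_s\le\sigma/X$ elements. The total is at most $N+Y/X\le11A/X$.

(c) Fix an update. Let $r_s^0$ and $\kappa_s^0$ be the values before it, and let $v_s$ be the total variation of $r_s$ and $\kappa_s$ during it. For each withdrawn element $e$, one of the following happened at some $s\in\S_e$, and we blame that set. By Lemma~\ref{lm:stable}(c), the blamed set was not a guard before the update.
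\begin{itemize}
\item A \textsf{Shed} at $s$ ended the ripeness of $e$. Then $r_s$ was negative at that time, so $r_s^0\le v_s$.
\item A move of $s$ touched $e$. Among the moves of $s$ in this update, take one with the least position $i$, and let $\lambda$ be its size. Before the update we had $d_s\ge i-1$. Hence $r_s^0\le\kappa_s^0k^{-(i-1)}\le\lambda+v_s$. The first inequality is trivial for $i=1$ and follows from Lemma~\ref{lm:tail}(a) otherwise.
\item The owner $s$ of $e$ became a guard, in a switch of size $\sigma$. Then $r_s^0\le\sigma+v_s$.
\end{itemize}
Before the update, $w$ was a packing. So all elements of a blamed set $s$ together had weight at most $\gamma'_s$ in the higher layers, and $\gamma'_s\le2r_s^0$ by Lemma~\ref{lm:stable}(c). Summing over the blamed sets and over the updates, the lost weight is at most $2(Z+Y+2A)\le250k^4A$.
\end{proof}

\subsection{Summing over the layers}

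Let $U$ be the number of insertions so far. We now attach the index $j$ to the quantities of layer $j$.

\begin{lemma}\label{lm:activity}
At all times, $A_j\le4f^2WU$ for every layer $j$.
\end{lemma}
\begin{proof}
We use induction on $j$. Put $\bar A=\sum_{i<j}g^{i-j}A_i$, and note that $q_i/q_j=g^{i-j}$. By Lemma~\ref{lm:outer}(a), the costs in layer $j$ have total variation at most $27f\bar A$. Hence $\Gamma_j\le54f\bar A$.

Let $b$ be the number of arrivals in layer $j$. If $j=1$, then $b\le U$. Otherwise Lemma~\ref{lm:outer}(b) gives $Qb\le11QA_{j-1}/X\le2\bar A$. In both cases $Qb\le QU+2\bar A$.

Every unit of main weight added in layer $j$ falls into one of three groups.
\begin{itemize}
\item It was removed by a \textsf{Shed}. Each \textsf{Shed} lowers $\sum_s\max\{0,-r_s\}$ by at least one, and this sum grows only through capacity changes and arrivals. So there are at most $\Gamma_j+fQb$ such units.
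\item It was lost when a lower layer withdrew its element. By Lemma~\ref{lm:outer}(c), there are at most $250k^4\bar A$ such units.
\item It is still present, or it was lost when its element was deleted from $\U$. There are at most $WU$ such units.
\end{itemize}
Therefore
\[
A_j\le(f+1)\Gamma_j+f^2Qb+250fk^4\bar A+fWU\le200f^2k^4\bar A+2f^2WU.
\]
By induction, $\bar A\le(2/g)\cdot4f^2WU$. Since $g=1000f^2k^4$, we conclude that $A_j\le(1.6+2)f^2WU$.
\end{proof}

\paragraph{Termination.}
Rules 1 and 6 are each executed at most $P$ times. Every \textsf{Extend} has size at least $1$. So does every \textsf{Rebalance}, because $3f\lambda\ge M_i(s)\ge Q$ before it. There are no more \textsf{Shorten} moves than \textsf{Extend} moves. A switch that creates a guard has size at least $X$, and such switches make up at least half of all switches. Lemmas~\ref{lm:inner} and~\ref{lm:activity} hold for every finite prefix of the execution. Hence, by induction on the layers, every layer becomes stable after each update.

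\paragraph{Data structures.}
For each set $s$ and each $h\le D$, a layer lists the pairs $(e,t)$ with $s,t\in\S_e$, $t\ne s$ and $h(s,t)=h$, and it stores their total main weight. Each set also lists the following elements:
\begin{itemize}
\item its elements with $y_e>Q$;
\item the elements that it owns and that are not ripe;
\item the ripe elements that it owns, with sublists for $z_e>0$ and for $z_e<X$.
\end{itemize}
The layer keeps the lists used in Lemma~\ref{lm:round}, and a list of the nested elements that have no owner and are not ripe. For each rule it keeps a list of the sets at which the rule applies. For \textsf{Raise}, these are the sets that are not blockers and own an element that is not ripe.

With these lists, an arrival, a departure, or a change of one weight or capacity takes $\poly(f,k)$ time. This includes updating $V$ and the costs in the at most $L$ higher layers. A move at position $i$ reads only the lists with $h\ge i-1$, which hold at most $3f\lambda/Q$ pairs by \eqref{eq:touch}. It therefore takes $(1+\lambda)\poly(f,k)$ time. A switch takes $(1+a_s)\poly(f,k)$ time.

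By Lemmas~\ref{lm:inner} and~\ref{lm:outer}, layer $j$ thus spends $(A_j+U)\poly(f,k)$ time in total. Lemma~\ref{lm:activity} and $L\le k$ bound the time of all layers by $U\poly(f,k)$. This completes the proof of Theorem~\ref{th:core}.

\section{Arbitrary Costs and Large Frequencies}\label{sec:costs}

We now derive Theorem~\ref{th:main}. The dependence on $C$ is removed by running the algorithm on overlapping ranges of costs, an approach also taken in~\cite{SUZ24}. Here the small margin in Theorem~\ref{th:core} keeps the ratio at exactly $f$.

\paragraph{Arbitrary costs.}
Let $R=(2fn)^\beta$ for a large absolute constant $\beta$, and put $C=nR^2$. For this $C$, the parameter $W$ in \eqref{eq:par} is $O(f^4(\beta\log(2fn))^9)$. So we can choose $\beta$ such that $R\ge4fn^2W$.

Let $\mu(e)$ be the least cost of a set containing $e$. The \emph{class} of $e$ is $\lfloor\log_R\mu(e)\rfloor$. Instance $i$ consists of the elements of classes $i-1$ and $i$, and of the sets with costs in $[R^{i-1},nR^{i+1}]$. After scaling, Theorem~\ref{th:core} applies to it with the above $C$. Each set belongs to $O(1)$ instances, which we initialize during preprocessing. Each update goes to two instances.

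We keep the nonempty classes in a search tree. For each class, we keep a list with reference counts that contains one cheapest set of each of its elements.

Let $i$ be the highest nonempty class. We output the value $V$ of instance $i$, or $0$ if $\U=\emptyset$. The packing of this instance, extended by zeros, is a packing for the whole input. Indeed, a cheaper set outside the instance contains none of its elements. A more expensive one has load at most $nR^{i+1}$, because $w_e\le\mu(e)<R^{i+1}$. Hence $V\le f\cdot\opt$.

On request, we return the cover of instance $i$ together with the listed sets of all classes below $i-1$. Instance $i$ contains an element of class $i$, so $V\ge R^i$. The added sets therefore cost at most
\[
nR^{i-1}\le\frac{nV}{R}\le\frac{V}{4fnW}.
\]
By Theorem~\ref{th:core}, the total cost is at most $V$. In particular, $\opt\le V$. The amortized update time and the reporting time per set are both $\poly(f,\log n)$.

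\paragraph{Large frequencies.}
If $f\le2\ln n$, these bounds are $\polylog n$, as required. If $f>2\ln n$, we use Theorem~1.1 of Solomon, Uzrad and Zhang~\cite{SUZ24}. For every $\epsilon\in(0,1/4)$, it gives a deterministic algorithm that maintains a $((1+\epsilon)\ln n)$-approximate weighted set cover in $O(f\log n/\epsilon^2)$ worst-case update time. With $\epsilon=1/5$ its ratio is below $f$, and we let $V$ be the cost of its cover. We may assume throughout that $n$ exceeds any fixed constant, since it is only an upper bound. This proves Theorem~\ref{th:main}.

\end{document}
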